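\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[A Peierls argument for left-right crossings]{A Peierls argument for left-right crossings in generalized Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random graph on a marked Poisson point process in $\bbR^d$, $d\geq2$, in which $x$ and $y$ are joined when $|x-y|\leq h(E_x,E_y)$. Faggionato and Mimun proved that, in the supercritical phase, a box of size $L$ has at least $cL^{d-1}$ vertex-disjoint left-right crossings with probability at least $1-e^{-c'L^{d-1}}$. We give a short proof of their theorem. The dynamic renormalization is replaced by a union bound over planar contours, and each contour is controlled by one application of a cluster repulsion inequality. The monotonicity assumption on $h$ is not needed.
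\end{abstract}

\maketitle

\section{Introduction}

Attach i.i.d.\ real marks $E_x$ to the points of a homogeneous Poisson point process (PPP) on $\bbR^d$, and join $x$ to $y$ when $|x-y|\leq h(E_x,E_y)$, for a given symmetric function $h$. The resulting graph is the \emph{Poisson $h$-generalized Boolean model} of \cite{FM}. The choice $h(a,b)=a+b$ gives the usual Boolean model. The choice
\begin{equation}\label{hMA}
h_\zeta(a,b):=\zeta-\bigl(|a|+|b|+|a-b|\bigr)
\end{equation}
gives the filaments of conductance at least $e^{-\zeta}$ in the Miller--Abrahams resistor network, a model of hopping transport in amorphous solids. There, lower bounds on the number of disjoint crossings of a box yield lower bounds on the conductivity.

A supercritical box of size $L$ has order $L^{d-1}$ disjoint crossings. For Bernoulli percolation this follows from the slab theorem of Grimmett and Marstrand \cite{GM}, and for balls of fixed radius it is due to Tanemura \cite{T}. Faggionato and Mimun \cite{FM} proved it for generalized Boolean models. They discretize the model, run a Grimmett--Marstrand renormalization with many layers of sprinkling, and compare the outcome with site percolation through Tanemura's algorithm. Faggionato and Hartarsky \cite{FH} treated a larger class of marked random connection models. They avoid discretization and use the seedless scheme of \cite{DKT}, but still need a dynamic renormalization and a version of Tanemura's algorithm. Slab percolation in continuum models is also proved in \cite{LPZ,DT,P}. On the lattice, the slab theorem has recently been derived from a general proof of supercritical sharpness \cite{DERST}, which builds contacts with the infinite cluster one at a time by an adaptive exploration.

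Our proof uses no adaptive construction, no stochastic domination and no uniqueness of clusters. Let $\cC$ be the cluster of the left side of a two-dimensional slice. If there is no crossing, some coarse contour has $\cC$ close to it on one side and absent on the other. Fix the contour and let $Y$ be a thickening of its far side. Two facts make this situation unlikely.
\begin{itemize}
\item In an \emph{independent} sample of the process, $\cC$ would be joined to $Y$ except with probability exponentially small in the length of the contour, at a rate as large as we wish (Lemma \ref{local}).
\item A cluster is unlikely to miss a set to which an independent sample would very probably join it (Lemma \ref{repulsion}).
\end{itemize}
A union bound over contours then finishes the argument.

The ingredients have known sources. Lemma \ref{local} uses seeds and the square root trick as in \cite{GM}, with the directions controlled by rotation invariance, a symmetry also exploited in \cite{DT}. Lemma \ref{repulsion} is a Poisson variant of Hutchcroft's cluster repulsion inequality \cite[Proposition 2.1]{H}. The idea of playing that inequality against the conditional law outside the cluster comes from \cite{H} and \cite[Section 2]{DERST}, and our use of Jensen's inequality is a quantitative form of the idea behind \cite[Lemma 6]{GM}. The reduction to slices is classical and also appears in \cite{FM,FH}. The passage from one crossing to many is the argument of \cite{ACCFR}. Our contribution is to apply repulsion to the far side of a fixed contour, which makes the renormalization scheme unnecessary. Since we rely on rotation invariance, we do not recover the full generality of \cite{FH}.

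\section{Model and main results}

Let $d\geq2$. We write $|\cdot|$ for the Euclidean norm and $B(x,t)$ for the closed ball of center $x$ and radius $t$. Fix $\Delta\subset\bbR$, a measurable symmetric function $h:\Delta\times\Delta\to\bbR$, and a probability measure $\nu$ with support in $\Delta$.

\begin{Definition}[Graph $\cG(h,\lambda)$]
The vertices of $\cG(h,\lambda)$ are the points of a PPP of intensity $\lambda$ on $\bbR^d$, carrying i.i.d.\ marks $E_x$ of law $\nu$. Distinct vertices $x,y$ form an edge if $|x-y|\leq h(E_x,E_y)$. The graph \emph{percolates} if it has an unbounded component.
\end{Definition}

\begin{Definition}[LR crossings and $\cR_L$]
A \emph{left-right (LR) crossing} of $[-L,L]^d$ is a self-avoiding path which starts in $(-\infty,-L)\times[-L,L]^{d-1}$, ends in $(L,\infty)\times[-L,L]^{d-1}$, and has all its other vertices in $[-L,L]^d$. The maximal number of vertex-disjoint LR crossings is denoted by $\cR_L$.
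\end{Definition}

\noindent\textbf{Assumptions.} We keep the numbering of \cite{FM}.
\begin{itemize}
\item[(A1)] The graph is $\cG(h,\lambda)$, built on the marked PPP above.
\item[(A2)] For some $\lambda_*<\lambda$ and $\ell_*>0$, the graph $\cG(h-\ell_*,\lambda_*)$ percolates a.s.
\item[(A3)] The supremum of $h$ on $(\supp\nu)^2$ is positive and finite.
\item[(A4)] For each $\alpha>0$ there is a Borel set $U_*(\alpha)\subset\Delta$ of positive $\nu$-measure such that $h(u,b)\geq h(a,b)-\alpha$ for all $u\in U_*(\alpha)$ and $a,b\in\supp\nu$.
\end{itemize}

\begin{Theorem}\label{main}
Under {\rm(A1)--(A4)} there are $c,c'>0$ such that, for all large $L$,
\begin{equation}\label{goal}
\bbP\bigl(\cR_L\geq cL^{d-1}\bigr)\geq1-e^{-c'L^{d-1}}.
\end{equation}
\end{Theorem}

This is \cite[Theorem 1]{FM}, without the assumption (A5) made there that $h$ is monotone. In particular it applies to Miller--Abrahams networks with marks of both signs, a case first treated in \cite{FH}.

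\begin{Corollary}\label{MA}
Suppose that $0\in\supp\nu$ and that $\cG(h_{\zeta'},\lambda)$ percolates a.s.\ for some $\zeta'>0$. Then \eqref{goal} holds for $\cG(h_\zeta,\lambda)$, for every $\zeta>\zeta'$.
\end{Corollary}

\subsection{Outline of the paper}
Section \ref{sec_red} reduces Theorem \ref{main} to the existence of a single crossing in a slice. Section \ref{sec_peierls} obtains that crossing from Lemmas \ref{local} and \ref{repulsion}, which are proved in Sections \ref{sec_local} and \ref{sec_rep}. Corollary \ref{MA} is proved in Section \ref{sec_MA}. The only outside results we use are Menger's theorem, planar duality on $\bbZ^2$, and textbook properties of Poisson processes (thinning, superposition, the Mecke equation and the Harris--FKG inequality).

\section{Reduction to 2d slices}\label{sec_red}

By (A3) we may rescale space so that $h\leq1$ on $(\supp\nu)^2$. We first discard the marks that are of no use for percolation.

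\begin{Lemma}\label{marks}
There are $r\in(0,1]$ and Borel sets $U\subset\Delta_0\subset\supp\nu$ with $\nu(U)>0$ such that $h\geq r$ on $U\times\Delta_0$, and such that the subgraph of $\cG(h,\lambda_*)$ induced by the vertices with marks in $\Delta_0$ percolates a.s.
\end{Lemma}

\begin{proof}
Put $r:=\ell_*/4$ and $U:=U_*(r)\cap\supp\nu$. Fix $u_0\in U$ and let $\Delta_0:=\{b\in\supp\nu: h(u_0,b)\geq2r\}$. By (A4), $h(u,b)\geq h(u_0,b)-r\geq r$ on $U\times\Delta_0$.

If $a,b$ are the marks at the ends of an edge of $\cG(h-\ell_*,\lambda_*)$, then $h(a,b)\geq4r$, so $h(u_0,b)\geq3r$ and $b\in\Delta_0$. Thus (A2) gives the percolation claim. It also shows that such a pair $a,b$ exists. Hence $r\leq1$, and every $u\in U$ satisfies $h(u_0,u)\geq h(b,u)-r\geq h(a,b)-2r\geq2r$, that is, $u\in\Delta_0$.
\end{proof}

Removing vertices cannot increase $\cR_L$, so we keep only the marks in $\Delta_0$. Let $\bbX:=\bbR^d\times\Delta_0$, and let $\mu$ be the product of Lebesgue measure and $\nu|_{\Delta_0}$. From now on a PPP$(\rho)$ is a Poisson process on $\bbX$ with intensity measure $\rho\mu$, and a PPP$(\rho)$ \emph{in $B$} is its restriction to $B$. A set $B\subset\bbR^d$ is identified with $B\times\Delta_0$, and distances between points of $\bbX$ refer to their positions.

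Call $(x,a),(y,b)\in\bbX$ \emph{adjacent} if $|x-y|\leq h(a,b)$. This turns every subset of $\bbX$ into a graph, and we have:
\begin{itemize}
\item[(P1)] adjacent points are at distance at most $1$;
\item[(P2)] a point with mark in $U$ is adjacent to every point within distance $r$;
\item[(P3)] a PPP$(\lambda_*)$ percolates a.s.
\end{itemize}
We split the gap between $\lambda_*$ and $\lambda$ into three equal parts:
\[
\delta:=(\lambda-\lambda_*)/3,\qquad \lambda_1:=\lambda_*+\delta,\qquad \lambda_2:=\lambda_1+\delta=\lambda-\delta.
\]

\begin{Proposition}\label{slice}
There are $R,c_1>0$ such that, for all large $L$, a {\rm PPP}$(\lambda_2)$ in the slice
\[
\Sigma:=[-2L,2L]\times[-L,L]\times[-8R,8R]^{d-2}
\]
contains a LR crossing of $[-L,L]^d$ with probability at least $1-e^{-c_1L}$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{slice}]
Write $\bbP_\rho$ for the law of a PPP$(\rho)$. Translating $\Sigma$ in the last $d-2$ coordinates gives, for large $L$, at least $(L/17R)^{d-2}$ disjoint slices inside $\bbR\times[-L,L]^{d-1}$. By independence, for some $c_2>0$,
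\[
\bbP_{\lambda_2}(\cR_L=0)\leq e^{-c_2L^{d-1}}.
\]
Now sample a PPP$(\lambda)$ and delete each point independently with probability $\delta/\lambda$, which leaves a PPP$(\lambda_2)$. By (P1), only finitely many points can lie on LR crossings. So, by Menger's theorem, some set of $\cR_L$ points meets every LR crossing of the PPP$(\lambda)$. If these points are all deleted, no crossing survives. Hence
\[
(\delta/\lambda)^{cL^{d-1}}\,\bbP_\lambda\bigl(\cR_L<cL^{d-1}\bigr)\leq\bbP_{\lambda_2}(\cR_L=0)\leq e^{-c_2L^{d-1}}.
\]
This gives \eqref{goal} with $c':=c_2/2$ and $c:=c'/\log(\lambda/\delta)$.
\end{proof}

\section{Proof of Proposition \ref{slice} by a Peierls argument}\label{sec_peierls}

\begin{Definition}[Cluster $K^\omega$]
Given finite sets $K,\omega\subset\bbX$, with $K$ nonempty and connected, $K^\omega$ denotes the component of $K\cup\omega$ containing $K$.
\end{Definition}

The first lemma says that fresh points extend any large connected set in any prescribed direction.

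\begin{Lemma}\label{local}
For every $\e\in(0,1)$ there is $R\geq2$ with the following property. Let $x,y\in\bbR^d$ with $|x-y|=3R$. Let $K\subset\bbX$ be a finite connected set which meets $B(x,R)$ and is not contained in $B(x,2R)$. If $\omega$ is a {\rm PPP}$(\lambda_1)$ in $B(x,8R)$, then
\[
\bbP\bigl(K^\omega\cap B(y,R)=\emptyset\bigr)\leq\e.
\]
\end{Lemma}

The second lemma transfers estimates for deterministic sets $K$ to a random cluster.

\begin{Lemma}\label{repulsion}
Let $\Sigma,Y\subset\bbR^d$ be bounded Borel sets. For finite connected $K\subset\bbX$ put
\[
q(K):=\bbP(K^\omega\cap Y=\emptyset),\qquad\text{where $\omega$ is a {\rm PPP}$(\lambda_1)$ in $\Sigma$}.
\]
Fix a finite connected set $K_0\subset\bbX$ and let $\cC:=K_0^\eta$, where $\eta$ is a {\rm PPP}$(\lambda_2)$ in $\Sigma$. Then, for every $s>0$,
\[
\bbP\bigl(\cC\cap Y=\emptyset,\ q(\cC)\leq s\bigr)\leq s^{\delta/\lambda_1}.
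\]
\end{Lemma}

We postpone both proofs and derive the proposition.

\begin{proof}[Proof of Proposition \ref{slice}]
Take $R$ from Lemma \ref{local} with $\e:=12^{-500\lambda_1/\delta}$. Let $L>20R$ and $n:=\lfloor L/6R\rfloor\geq3$. Consider the planar grid
\[
\Lambda:=\bigl\{3R\,(i,j,0,\dots,0): i,j\in\bbZ,\ |i|\leq3n,\ 1\leq j\leq n\bigr\},
\]
with edges between sites at distance $3R$. We have $B(x,8R)\subset\Sigma$ for all $x\in\Lambda$. The left and right columns have first coordinate $\mp9Rn$, and $9Rn>L+R$.

Let $K_0$ be a finite chain of points with marks in $U$ and spacing at most $r$, lying on the segment spanned by the left column and containing a point at each site of that column. It is connected by (P2). Its diameter is at least $6R$, so it is contained in no ball of radius $2R$. Let $\eta$ be a PPP$(\lambda_2)$ in $\Sigma$ and $\cC:=K_0^\eta$. Call a site $x\in\Lambda$ \emph{reached} if $\cC$ meets $B(x,R)$.

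\smallskip
\emph{Contours.} All sites of the left column are reached. If a site of the right column is reached, then $\eta$ contains a path from a point adjacent to $K_0$ to a point with first coordinate larger than $L$. By (P1) this path starts at first coordinate smaller than $-L$, so a piece of it is a LR crossing.

Suppose then that $\eta$ contains no LR crossing. Every path in $\Lambda$ from the left to the right column uses an edge with exactly one reached endpoint. By planar duality, some self-avoiding dual path from the bottom to the top of $\Lambda$ crosses only such edges. It crosses at least $n$ of them. Keep the first $n$, and orient each from its reached to its unreached endpoint.

Call \emph{contour} any set of oriented edges obtained by orienting, in any way, the edges of $\Lambda$ crossed by a self-avoiding dual path of $n$ steps starting at the bottom. There are at most $6n\cdot3^n\cdot2^n$ contours. We have shown that, if there is no LR crossing, then for some contour $\Gamma$ the event
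\[
\cE_\Gamma:=\bigl\{\text{for all $(x,y)\in\Gamma$, $x$ is reached and $y$ is not}\bigr\}
\]
occurs.

\smallskip
\emph{The cost of a contour.} Fix $\Gamma$ and put $Y:=\bigcup_{(x,y)\in\Gamma}B(y,R)$. For $x\in\Lambda$, the ball $B(x,8R)$ meets $B(x',8R)$ for at most $11^2$ sites $x'\in\Lambda$, and at most $4$ oriented edges start at each site. As $4\cdot11^2<500$, we can greedily select at least $n/500$ edges $(x,y)\in\Gamma$ whose balls $B(x,8R)$ are pairwise disjoint.

Let $K\supset K_0$ be a deterministic finite connected set meeting $B(x,R)$ for all $(x,y)\in\Gamma$, and let $\omega$ be a PPP$(\lambda_1)$ in $\Sigma$. If $K^\omega\cap Y=\emptyset$, then $K^{\omega\cap B(x,8R)}\cap B(y,R)=\emptyset$ for each selected edge. These events are independent, so Lemma \ref{local} gives $q(K)\leq\e^{n/500}$.

On $\cE_\Gamma$ the cluster $\cC$ is such a set $K$, and it misses $Y$. By Lemma \ref{repulsion},
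\[
\bbP(\cE_\Gamma)\leq\bbP\bigl(\cC\cap Y=\emptyset,\ q(\cC)\leq\e^{n/500}\bigr)\leq\e^{n\delta/(500\lambda_1)}=12^{-n}.
\]
Summing over contours, the probability that $\eta$ contains no LR crossing is at most $6n\,2^{-n}$. This is at most $e^{-c_1L}$ for a suitable $c_1>0$ and all large $L$.
\end{proof}

\section{Proof of Lemma \ref{local}}\label{sec_local}

Write $\omega=(\omega_*\cup\sigma)\cap B(x,8R)$, where $\omega_*$ is a PPP$(\lambda_*)$ and $\sigma$ is an independent PPP$(\delta)$. We use $\omega_*$ to join a small ball to $B(y,R)$, and $\sigma$ to attach that ball to $K$.

\smallskip
\emph{Step 1: aiming.} Fix unit vectors $w_1,\dots,w_J$ such that every unit vector of $\bbR^d$ is within distance $1/10$ of one of them. By (P3) we can fix $m\geq2$ such that $B(0,m)$ meets an unbounded component of $\omega_*$ with probability at least $1-(\e/2)^J$. Let $F(z,y)$ be the event that $\omega_*\cap B(z,6R)$ contains a path from $B(z,m)$ to $B(y,R)$. We claim that
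\begin{equation}\label{aim}
\bbP\bigl(F(z,y)^c\bigr)\leq\e/2\qquad\text{whenever}\quad m\leq R\leq|z-y|\leq5R.
\end{equation}

Put $t:=|z-y|$ and $y_j:=z+tw_j$. Since $1+t/10\leq R$, the balls $B(y_j,R)$ cover the shell $\{w:t\leq|w-z|\leq t+1\}$. Take an unbounded path starting in $B(z,m)$, and stop it at its first point at distance at least $t$ from $z$. By (P1) it ends in the shell and stays in $B(z,6R)$. So one of the events $F(z,y_j)$ occurs whenever $B(z,m)$ meets an unbounded component.

By rotation invariance, each $F(z,y_j)$ has the same probability as $F(z,y)$. The Harris--FKG inequality \cite[Theorem 20.4]{LP} states that events preserved by removing points from a Poisson process are positively correlated. Therefore
\[
\bbP\bigl(F(z,y)^c\bigr)^J\leq\bbP\Bigl(\bigcap_{j=1}^JF(z,y_j)^c\Bigr)\leq(\e/2)^J,
\]
which proves \eqref{aim}.

\smallskip
\emph{Step 2: seeds.} Call $z\in\bbR^d$ a \emph{seed} if $B(z,m)$ is covered by the balls of radius $r/2$ centered at the points of $\sigma$ with marks in $U$. This event depends only on $\sigma\cap B(z,m+1)$. Its probability $p$ does not depend on $z$. It is positive, because it suffices to have one such point in each of finitely many small cubes.

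Let $z$ be a seed, and consider those covering balls that meet $B(z,m)$. Their intersection graph is connected, since $B(z,m)$ is connected. By (P2), their centers form a connected subset of $\sigma\cap B(z,m+1)$, and every point of $\bbX$ located in $B(z,m)$ is adjacent to one of them.

\smallskip
\emph{Step 3: conclusion.} Choose $k\geq1$ with $(1-p)^k\leq\e/2$ and set $R:=k(2m+4)$. The set $K$ contains a path from $B(x,R)$ to the complement of $B(x,2R)$. By (P1), it has points at positions $z_0,\dots,z_{k-1}$ with
\[
0\leq|z_i-x|-R-i(2m+4)\leq1.
\]
The balls $B(z_i,m+1)$ are disjoint, so with probability at least $1-\e/2$ some $z_i$ is a seed. Let $z$ be the first one. Since $|z-x|\leq2R$, we have $R\leq|z-y|\leq5R$ and $B(z,6R)\subset B(x,8R)$. Conditionally on $\sigma$, the event $F(z,y)$ has probability at least $1-\e/2$ by \eqref{aim}. When it occurs, Step 2 joins the point of $K$ at $z$ to the start of a path in $\omega$ ending in $B(y,R)$. Hence $K^\omega$ meets $B(y,R)$ with probability at least $1-\e$. \qed

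\section{Proof of Lemma \ref{repulsion}}\label{sec_rep}

Let $\mu_\Sigma$ be the restriction of $\mu$ to $\Sigma$. For finite $K,\omega\subset\bbX$ we define:
\begin{itemize}
\item $N(K)$, the set of points of $\bbX$ adjacent to some point of $K$;
\item $T(\omega)$, the union of $Y$ and of the points of $\bbX$ adjacent to a component of $\omega$ that meets $Y$;
\item $W(K,\omega):=\mu_\Sigma\bigl(N(K)\cap T(\omega\setminus N(K))\bigr)$.
\end{itemize}
Thus $W$ measures a set of locations where one extra point would join $K$ to $Y$.

Write $\eta=\omega\cup\sigma$, where $\omega$ is a PPP$(\lambda_1)$ in $\Sigma$ and $\sigma$ is an independent PPP$(\delta)$ in $\Sigma$. Put $\cE:=\{\cC\cap Y=\emptyset\}$. We shall prove that
\begin{equation}\label{chain}
\bbE\bigl[\one_\cE\,q(\cC)^{-\delta/\lambda_1}\bigr]\leq\bbE\bigl[\one_\cE\,e^{\delta W(\cC,\omega)}\bigr]\leq1.
\end{equation}
The lemma then follows from Markov's inequality.

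\smallskip
\emph{The second inequality: conditioning on the side of $Y$.} Put
\[
T:=T(\omega),\qquad \cC':=K_0^{\eta\setminus T},\qquad V:=N(\cC')\cap T.
\]
Given $\omega$ and $\sigma\setminus T$, the set $V\subset T$ is determined, while $\sigma\cap T$ is a PPP$(\delta)$ in $\Sigma\cap T$. Hence
\begin{equation}\label{void}
\bbE\bigl[\one\{\sigma\cap V=\emptyset\}\,e^{\delta\mu_\Sigma(V)}\bigr]=1.
\end{equation}
Suppose that $\cE$ occurs. Then $\cC\cap T=\emptyset$, since otherwise $\cC$ would meet $Y$. This gives $\cC'=\cC$. Next, $\eta\cap N(\cC)\subset\cC$, so $\eta$ has no point in $N(\cC)\cap T=V$. In particular $\sigma\cap V=\emptyset$. Also, the components of $\omega$ that meet $Y$ lie in $T$, so they avoid $N(\cC)$. Thus $T(\omega\setminus N(\cC))=T$ and $W(\cC,\omega)=\mu_\Sigma(V)$. The second inequality in \eqref{chain} now follows from \eqref{void}.

\smallskip
\emph{The first inequality: conditioning on $\cC$.} Given $\cC$, the process $\eta\setminus N(\cC)$ is a PPP$(\lambda_2)$ in $\Sigma\setminus N(\cC)$. We recall the proof of this standard fact. For $A\subset\eta$ and $K=K_0\cup A$, we have $\cC=K$ exactly when $K$ is connected and $\eta\setminus A$ avoids $N(K)$. So the multivariate Mecke equation \cite[Theorem 4.4]{LP} gives, for measurable $f\geq0$,
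\[
\bbE f(\cC,\eta\setminus\cC)=\sum_{k\geq0}\frac{\lambda_2^k}{k!}\int_{\{K\text{ connected}\}}\bbE\bigl[f(K,\eta)\,\one\{\eta\cap N(K)=\emptyset\}\bigr]\,\mu_\Sigma^{\otimes k}(dv),
\]
where $K=K_0\cup\{v_1,\dots,v_k\}$. The fact follows, since a Poisson process conditioned to avoid $N(K)$ is a Poisson process on the complement.

As $\omega$ is an independent thinning of $\eta$, given $\cC$ the process $\omega\setminus N(\cC)$ is a PPP$(\lambda_1)$ in $\Sigma\setminus N(\cC)$. Now $W(K,\omega)$ depends on $\omega$ only through $\omega\setminus N(K)$, and $\cE$ is determined by $\cC$. It therefore suffices to show that
\begin{equation}\label{jensen}
\bbE\bigl[e^{\delta W(K,\omega)}\bigr]\geq q(K)^{-\delta/\lambda_1}
\end{equation}
for every deterministic finite connected $K$ with $K\cap Y=\emptyset$.

If $K^\omega$ meets $Y$, then $\omega$ contains a path from $N(K)$ to $Y$. The last point of this path in $N(K)$ belongs to $N(K)\cap T(\omega\setminus N(K))$. Given $\omega\setminus N(K)$, the probability that $\omega$ has no point in this set is $e^{-\lambda_1W(K,\omega)}$. Hence
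\[
q(K)\geq\bbE\bigl[e^{-\lambda_1W(K,\omega)}\bigr].
\]
Jensen's inequality for the convex decreasing function $t\mapsto t^{-\delta/\lambda_1}$ gives \eqref{jensen}. \qed

\section{Proof of Corollary \ref{MA}}\label{sec_MA}

We check the assumptions of Theorem \ref{main}. The supremum in (A3) equals $\zeta$. For (A4) take $U_*(\alpha):=[-\alpha/2,\alpha/2]\cap\supp\nu$, which has positive measure. For $u$ in this set, the triangle inequality gives
\[
h_\zeta(u,b)\geq\zeta-2|b|-\alpha\geq h_\zeta(a,b)-\alpha.
\]
For (A2) we rescale as in \cite{FM}. Fix $t\in(1,\zeta/\zeta')$. The map $x\mapsto tx$ sends $\cG(h_{\zeta'},\lambda)$ to $\cG(th_{\zeta'},\lambda t^{-d})$, and $th_{\zeta'}\leq h_\zeta-(\zeta-t\zeta')$. So (A2) holds with $\lambda_*:=\lambda t^{-d}$ and $\ell_*:=\zeta-t\zeta'$. \qed

\end{document}
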